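\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sharp asymptotics for the binary\\ generalized repetition threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized repetition threshold $R(a,l)$ separates the avoidable
exponents from the unavoidable ones for fractional powers of period at
least $l$ in infinite sequences over $a$ letters. Rumyantsev showed that
$R(a,l)-1$ has order $\frac1{al}$.

We prove that $R(2,l)=1+\frac4l+O(\frac1{l^2})$. The same method gives
$R(5,l)=1+\frac1l+O(\frac1{l^2})$.
\end{abstract}

\section{Introduction}

Suppose that a string $z$ has two occurrences in a sequence, and their
starting positions are at distance $p$. Then the sequence contains a
\emph{fractional power} with period $p$ and exponent $1+|z|/p$. Following a
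suggestion of Pansiot~\cite{pansiot}, Ilie, Ochem and Shallit~\cite{ios}
introduced the threshold $R(a,l)$. It is the infimum of all $r$ for which
some infinite sequence over $a$ letters has no power with period at least
$l$ and exponent at least~$r$.

Call a string or a sequence \emph{$(l,D)$-good} if $|z|\le p/D$ whenever
$z$ has two occurrences at distance $p\ge l$. If an infinite $(l,D)$-good
sequence over $a$ letters exists, then $R(a,l)\le1+1/D$. Otherwise
$R(a,l)\ge1+1/D$.

The values $R(a,1)$ are given by Dejean's conjecture, whose proof was
completed in~\cite{cr,rao}. For growing $l$ much less is known, even over
two letters. Computations of Ilie and Shallit~\cite{is} pointed to the
formula $R(2,l)=1+2/l$, but they also showed that it fails for $l=8$. The
general lower bound of Fiorenzi, Ochem and Vaslet~\cite{fov} gives
$$
R(2,l)\ge1+\frac{4/3-o(1)}{l}.
$$
Rumyantsev~\cite{rum} found the right order of magnitude by proving that
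$R(a,l)\le1+\frac{c}{al}$ for an unspecified absolute constant $c$. We will
use his result in the following equivalent form (with a larger $c$).

\begin{theorem}[Rumyantsev]\label{rum}
There is a constant $c$ such that for all $a\ge2$ and $l\ge1$ there exists
an $(l,al/c)$-good infinite sequence over $a$ letters.
\end{theorem}

Here we determine the asymptotics of the binary threshold. We show that for
some constant $C$ and all $l>C$
$$
1+\frac{4}{l+C}\le R(2,l)\le 1+\frac{4}{l-C}.
$$
So the excess over $1$ is twice what the small cases suggest, and the
constant in Rumyantsev's bound is at least $8$. The transition is abrupt.
At the lower exponent, no good string of length $Cl$ exists. At the upper
exponent there are exponentially many good strings, and their growth rate is
bounded away from $1$ uniformly in~$l$.

Both arguments are easier to follow for five letters, where they give the
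same inequalities with $1$ in place of $4$, so each time we treat that case
first. Our constant $C$ is very large, and we do not obtain exact values of
the thresholds.

The lower bounds come from a parity invariant of odd cycles. Such invariants
are known in the theory of graph homomorphisms; see
Wrochna~\cite{wrochna} and Sankar~\cite{sankar}. For the upper bounds we
encode a sequence from Theorem~\ref{rum} by Christoffel words
(see~\cite{blrs} for background). The encoding takes care of short repeated
factors, and the encoded sequence takes care of long ones.

\section{Samples and odd cycles}

In this section $(a,\kappa)$ is either $(2,4)$ or $(5,1)$. Put
$$
K=4a^4,\qquad T=8K+7,\qquad M=4T,\qquad N=(a^8+1)M.
$$
Let $l\ge6N$ and $L=\lceil l/N\rceil+1$, so that $(L-1)N\ge l$ and
$LN<l+2N$.

A \emph{sample} is a two-sided periodic sequence over $a$ letters whose
least period is greater than $4$. We first replace a good string by a list
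of samples.

\begin{lemma}\label{samples}
Suppose that some string of length $Tl$ over $a$ letters is
$(l,(l+4N)/\kappa)$-good. Then there are samples $x_0,\dots,x_{5L}$ such that
\begin{itemize}
\item[1.] $x_i$ and $x_j$ have no common factor of length $\kappa$ if
$|i-j|\in\{L,L+1\}$;
\item[2.] $x_i$ and $x_j$ have no common factor of length $2\kappa$ if
$L\le|i-j|\le2L+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a string \emph{dull} if it has length $M$ and a period at most $4$.
There are at most $K$ dull strings. Two occurrences of the same dull string
at distance at least $l$ would be at distance at least $Ml/4=Tl$, which is
impossible. So the positions where dull factors start are covered by $K$
intervals of length $l$. At least $7(K+1)l$ positions remain, and they form
at most $K+1$ intervals. Hence some factor of length $7l$ contains no dull
string.

Since $(5L+1)N<5l+11N\le7l$, this factor contains $5L+1$ consecutive
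\emph{cells} of length $N$. In the $i$-th cell look at the factors of
length $8$ that start at offsets $0,M,\dots,a^8M$. Two of them are equal.
Let $y$ be the string that runs from the start of the first one up to the
start of the second one, and let $x_i=\dots yyy\dots$. Every factor of $x_i$
of length at most $8$ occurs in the cell. Since $|y|\ge M$ and $y$ has no
dull factor, $x_i$ is a sample.

If $|i-j|\ge L$, a common factor of $x_i$ and $x_j$ of length $m\le8$ has
two occurrences at a distance $p$ with $l\le p<(|i-j|+1)N$. Therefore
$m(l+4N)/\kappa<(|i-j|+1)N$. Both claims follow, because $(L+2)N<l+4N$ and
$(2L+2)N<2(l+4N)$.
\end{proof}

Consider the graph on $\{0,\dots,5L\}$ in which two numbers are adjacent if
they differ by $L$ or $L+1$. For $0\le n\le3L$ the vertices $n,\dots,n+2L$
induce a cycle $Z_n$ of odd length $2L+1$. Indeed, two of them are adjacent
exactly when their difference is $\pm L$ modulo $2L+1$, and $L$ is coprime
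to $2L+1$. A \emph{square} is a $4$-cycle of the form
$n,\ n+L,\ n+2L+1,\ n+L+1$.

\begin{lemma}\label{parity}
\textup{(a)} If a set of edges has an even number of elements in every
square and an odd number in $Z_0$, then it has an odd number in every $Z_n$.

\textup{(b)} For the samples of Lemma~\ref{samples}, there is no string of
length $2\kappa$ that occurs, for every $n$, in some $x_i$ with $i\in Z_n$.
\end{lemma}

\begin{proof}
(a) The symmetric difference of the edge sets of $Z_n$ and $Z_{n+1}$ is a
square.

(b) Suppose that there is such a string, and let $X$ be the set of indices
of the samples that contain it. Take $i\in X$ with $i\le2L$. Let $j$ be the
least element of $X$ with $j\ge i+L$; it exists because $X$ meets $Z_{i+L}$.
Let $j'$ be the preceding element of $X$, so $i\le j'<i+L$. As $X$ meets
$Z_{j'+1}$, we have $j-j'\le2L+1$. If $j-j'<L$, then $L\le j-i<2L$. So one
of the pairs $j',j$ and $i,j$ contradicts item~2 of Lemma~\ref{samples}.
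\end{proof}

\section{The lower bounds}

We begin with five letters.

\begin{theorem}\label{low5}
There is a constant $C$ such that for $l>C$ no string of length $Cl$ over
five letters is $(l,l+C)$-good. In particular,
$R(5,l)\ge1+\frac1{l+C}$.
\end{theorem}

\begin{proof}
It is enough to show that the samples of Lemma~\ref{samples} cannot exist
for $\kappa=1$. Let $S_i$ be the set of letters of $x_i$. It has at least two
elements, and adjacent vertices have disjoint sets. Label each edge $ij$ by
the unordered pair $\{S_i,S_j\}$.

Let $S,S',S'',S'''$ be the sets around a square. The unions $S\cup S''$ and
$S'\cup S'''$ are disjoint, so one of them has only two elements. Thus
$S=S''$ or $S'=S'''$, and every label appears on the square an even number of
times.

Some label appears an odd number of times on $Z_0$. By
Lemma~\ref{parity}(a) it appears on every $Z_n$. One of its two sets has the
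form $\{b,b'\}$, and a sample with this set of letters contains $bb'$. This
contradicts Lemma~\ref{parity}(b).
\end{proof}

For two letters the invariant is less obvious.

\begin{theorem}\label{low2}
There is a constant $C$ such that for $l>C$ no binary string of length $Cl$
is $(l,(l+C)/4)$-good. In particular, $R(2,l)\ge1+\frac4{l+C}$.
\end{theorem}

\begin{proof}
Suppose that the samples of Lemma~\ref{samples} exist for $\kappa=4$. We
identify each vertex with its sample. Adjacent vertices have no common
factor of length $4$.

Call a vertex \emph{white} if it contains $00$, and \emph{black} otherwise.
A black sample contains $0$ and $11$, since its least period exceeds $2$.
Hence it contains $1011$ and $1101$. In particular, no two black vertices
are adjacent.

A white sample contains $001$, and this factor extends both to the right and
to the left. So if two white vertices are adjacent, each of them contains
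exactly one string from each of the pairs
$$
\{0010,\ 0011\}\qquad\text{and}\qquad\{0001,\ 1001\},
$$
and they make opposite choices in both pairs. Such an edge is of the
\emph{first kind} if its end containing $1001$ also contains $0010$. It is
of the \emph{second kind} if this end contains $0011$. The choices made by
either end determine the kind. Therefore two edges between white vertices
that share an end are of the same kind.

The edges between white vertices in a square are all four edges, or two
edges with a common end, or none. So each kind appears an even number of
times in every square. In $Z_0$ the number of edges that touch black
vertices is even. Hence one of the two kinds appears an odd number of times
in $Z_0$. Fix this kind. By Lemma~\ref{parity}(a) it appears an odd number
of times in every $Z_n$.

Consider any $Z_n$. It has a black vertex, since the choices cannot
alternate around an odd cycle. The black vertices cut $Z_n$ into white
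paths, and all edges of a path are of one kind. So some path consists of an
odd number of edges of the fixed kind. Its ends make opposite choices. Let
$x$ be the end that contains $1001$, and let $y$ be its black neighbour.
Then $x$ does not contain $0001$, and hence does not contain $000$. It also
avoids $1011$ and $1101$, which occur in $y$.

Suppose that the fixed kind is the first one. Then $x$ avoids both $0011$
and $1011$, so it avoids $11$. Thus $x$ is a concatenation of the strings
$01$ and $001$. Both are used, because $x$ is a sample. Somewhere $01$ is
followed by $001$, and so $x$ contains
$$
01\,01\,001\,0.
$$

Suppose that the fixed kind is the second one. Then $x$ contains $0011$ and
avoids $0010$. If $x$ avoided $111$, then the forbidden strings $111$,
$1101$, $000$, $0010$, in this order, would force each $0011$ to be followed
by $0011$. A sample cannot have period $4$, so $x$ contains $111$, and hence
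$0111$. Therefore $y$ avoids $111$ as well as $00$. It is a concatenation of
$10$ and $110$, and as above it contains
$$
10\,10\,110\,1.
$$

In either case a single string of length $8$ occurs in some vertex of every
$Z_n$. This contradicts Lemma~\ref{parity}(b).
\end{proof}

\section{Blocks made of Christoffel words}

Our good sequences will consist of blocks of length slightly less than $l$.
Repetitions inside one block are harmless, so the task is to keep the common
factors of different blocks short.

For a reduced fraction $\theta=r/q\in(0,1/2)$, the \emph{Christoffel word}
$\chi_\theta$ is the binary string of length $q$ whose prefix of length $j$
has $\lfloor j\theta\rfloor$ ones, for each $j\le q$. Its suffix of length
$j$ then has $\lceil j\theta\rceil$ ones. For an interval
$I\subset[0,1/2]$, an \emph{$I$-string} is a nonempty concatenation of words
$\chi_\theta$ with all $\theta$ in the interior of $I$.

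\begin{lemma}\label{count}
In an $[\alpha,\beta]$-string, a factor of length $j\ge1$ has more than
$j\alpha-1$ and fewer than $j\beta+1$ ones. If it is a prefix, it has fewer
than $j\beta$ ones. If it is a suffix, it has more than $j\alpha$ ones.
\end{lemma}

\begin{proof}
The proportion of ones is at most $\theta$ in a prefix of $\chi_\theta$ and
at least $\theta$ in a suffix. This gives the last two claims. For a factor
inside one $\chi_\theta$, the number of ones differs from $j\theta$ by less
than $1$. Any other factor is a suffix of some $\chi_\theta$ followed by a
prefix of an $[\alpha,\beta]$-string, which gives the upper bound. It is
also a suffix of an $[\alpha,\beta]$-string followed by a prefix of some
$\chi_\theta$, which gives the lower bound.
\end{proof}

In particular, an $I$-string $Y$ avoids $11$, begins with $0$ and ends with
$01$. So $01Y0$ is a factor of an $I$-string.

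We will apply a substitution $h$ with $h(0)=0$ and either $h(1)=1$ or
$h(1)=11$. The \emph{weight} of a reduced fraction $r/q$ is $q$ in the first
case and $q+r$ in the second. Thus the weight of $\theta$ is
$|h(\chi_\theta)|$. If $Y$ and $Y'$ avoid $11$, then each run of ones in
their images comes from a single letter. So every common factor of $h(Y)$
and $h(Y')$ is a factor of $h(z)$ for a common factor $z$ of $Y$ and $Y'$.

\begin{lemma}\label{sep}
Let $\max I\le r/q<r'/q'\le\min I'$, and let $s$ be the total weight of
these two fractions. Let $Y$ be an $I$-string and $Y'$ an $I'$-string, both
of length at least $s$. Then the common factors of $h(Y)$ and $h(Y')$ have
length at most $s-2$. Moreover, $h(Y)$ and $h(Y')$ differ within their first
$s/2$ letters, and also within their last $s/2$ letters.
\end{lemma}

\begin{proof}
Let $z=z_0z_1\dots$ be a common factor of $Y$ and $Y'$. By
Lemma~\ref{count}, any $q$ consecutive letters of $z$ include at most $r$
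ones, and any $q'$ consecutive letters include at least $r'$ ones. We use a
classical double counting argument (Problem~2 of the 1977 International
Mathematical Olympiad). If $|z|\ge q+q'-1$, then
$$
r'q\le\sum_{i<q}\ \sum_{j<q'}z_{i+j}\le rq',
$$
which is false. So $|z|\le q+q'-2$. Split $z$ into parts of lengths at most
$q$ and $q'$. As factors of $Y$, they have at most $r$ and $r'$ ones
respectively. Hence $|h(z)|\le s-2$.

Now let $b/j$ be the lighter of the two fractions. The first $j$ letters of
$Y$ include fewer than $b$ ones, and those of $Y'$ include at least $b$. The
last $j$ letters of $Y$ include at most $b$ ones, and those of $Y'$ include
more than $b$. So the longest common prefix of $Y$ and $Y'$ has at most
$j-1$ letters and at most $b$ ones. Its image has length at most $s/2-1$,
and the next letters of the two images differ. The same holds for suffixes.
\end{proof}

Next we need many intervals separated by light fractions. An interval
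$[r/q,r'/q']$ is a \emph{Farey interval} if $r'q-rq'=1$. The mediant
$r/q\oplus r'/q'=(r+r')/(q+q')$ is then reduced and splits it into two Farey
intervals. The weight of the mediant is the sum of the weights of the
endpoints.

Let a Farey interval have endpoints $\xi$ and $\eta$ (in either order) of
weights $f\le g$. Its \emph{cost} is $\max\{3f+2g,\,3g\}$. Its first
\emph{child} is the interval between $\xi$ and $\xi\oplus(\xi\oplus\eta)$.
Its second child is the interval between $\xi\oplus\eta$ and $\eta$. The gap
between the children has endpoints of total weight $3f+2g$, which is at most
the cost.

\begin{lemma}\label{cost}
The cost of a child is at most $\frac{17}9$ times the cost of its parent.
\end{lemma}

\begin{proof}
The first child has weights $f$ and $2f+g$. Both $7f+2g$ and $6f+3g$ are at
most $\frac95(3f+2g)$. The second child has weights $g$ and $f+g$. Here
$2f+5g=\frac23(3f+2g)+\frac{11}9\cdot3g$ and $3f+3g\le\frac32(3f+2g)$.
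\end{proof}

We use four \emph{types} of blocks. A type is given by $h$ and two initial
Farey intervals. The table also lists the total weight of the endpoints of
the gap between these intervals, their costs, and a function $s(d)$.
$$
\begin{array}{c|c|cc|c|c|c}
\text{type}&h(1)&n\text{ even}&n\text{ odd}&\text{gap}&\text{costs}&s(d)\\
\hline
A&1&[1/4,\,2/7]&[1/3,\,2/5]&10&26,\ 19&16d-6\\
B&11&[0/1,\,1/6]&[1/5,\,1/4]&13&21,\ 27&16d-2\\
F&1&[1/3,\,2/5]&[3/7,\,1/2]&12&19,\ 21&12d\\
G&1&[1/5,\,1/4]&[2/7,\,1/3]&11&22,\ 23&12d
\end{array}
$$
Fix a type. For $n\ge0$ let $I(n,1)$ be the initial interval for the parity
of $n$. Let $I(n,j+1)$ be the first or the second child of $I(n,j)$,
according to whether the coefficient of $2^j$ in the binary expansion of $n$
is $0$ or $1$. We stop at a depth $k$ so large that
\begin{equation}\label{k}
2^k\ge(20c+40)\Lambda,\qquad\text{where}\quad\Lambda=27(3k+9)(17/9)^k
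\end{equation}
and $c$ is the constant of Theorem~\ref{rum}. This is possible because
$17/9<2$. Neither $k$ nor $\Lambda$ depends on $l$. Put $I(n)=I(n,k)$; this
interval depends only on $n\bmod2^k$.

If $2^k\nmid d$, then $I(n)$ and $I(n+d)$ are separated by two fractions of
total weight at most $\min\{s(d),\Lambda\}$. For odd $d$ the initial gap
provides them. Otherwise let $2^j$ be the largest power of $2$ dividing $d$.
The two intervals lie in different children of $I(n,j)$. By
Lemma~\ref{cost}, the cost of $I(n,j)$ is at most $\Lambda$, and also at most
$2^{j-1}\le d/2$ times the initial cost. The latter bound does not exceed
$s(d)$ in any row of the table.

To distinguish blocks with the same interval, we store information in them.
For $I(n)=[\alpha,\beta]$ put
$$
\theta'=\alpha\oplus\beta,\qquad\theta=\alpha\oplus\theta',\qquad
u=\chi_\theta,\qquad v=\chi_{\theta'}.
$$
Then $\theta<\theta'$ and $|u|>|v|$. Encode a letter $(b_1,\dots,b_k)$ of the
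alphabet $\{1,2\}^k$ by either of the two \emph{codewords}
$$
uv^{b_1}\dots uv^{b_k}\,uv^3uv^4,\qquad uv^{b_1}\dots uv^{b_k}\,uv^4uv^3.
$$
They have equal lengths. Their images under $h$ have length at most
$\Lambda$, since $|h(v)|<|h(u)|$ and $|h(u)|$ is at most the cost of $I(n)$.

In a concatenation of $u$'s and $v$'s, the string $u$ occurs only as one of
the terms. Indeed, any other occurrence would have a nonempty prefix $y$
that is a suffix of $v$ or a proper suffix of $u$. Such a suffix has more
than $|y|\theta$ ones, and a prefix of $u$ cannot have that many.

So the exponents of $v$ can be read from the distances between occurrences
of $u$, and the exponents $3,4$ show where codewords end. It follows that a
concatenation of codewords has a unique decoding. Also, if a common factor
of two such concatenations contains $t$ whole codewords of the first one,
then all of them except possibly the first and the last are codewords of the
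second one, at the corresponding places.

Now we define the blocks. Fix a number $P$, and for each residue modulo $P$
fix a type and a renaming of the letters $0,1$. Let $h_i$ be the substitution
$h$ of the type of $i\bmod P$, followed by the renaming. Let $l\ge10\Lambda$,
and let $\omega$ be an $(l,2^kl/c)$-good sequence over $\{1,2\}^k$, as in
Theorem~\ref{rum}.

Cut $\omega$ into consecutive pieces numbered $i=0,1,\dots$ as follows. The
$i$-th piece is encoded by the codewords for $I(\lfloor i/P\rfloor)$, in the
type of $i$, giving a string $Y_i$. We take the longest piece for which the
\emph{block} $W_i=h_i(Y_i)$ has length at most $l-10$. Then
$|W_i|>l-10-\Lambda$ and $|Y_i|\ge\Lambda$, and the piece has between
$l/(2\Lambda)$ and $l$ letters. Put $W_i^+=h_i(01Y_i0)$.

\begin{lemma}\label{blocks}
Let $e=Pd$ with $d\ge1$.

\textup{(a)} If $2^k\nmid d$, then the common factors of $W_i^+$ and
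$W_{i+e}^+$ have length at most $s(d)-2$. The blocks $W_i$ and $W_{i+e}$
differ within their first $s(d)/2$ letters and within their last $s(d)/2$
letters.

\textup{(b)} If $2^k\mid d$, then the common factors of $W_i$ and $W_{i+e}$
have length at most $e/10$. If $W_j=W_{j+e}$ for $t$ consecutive values of
$j$, then $tl\le e/5$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{sep} and the separation of the intervals.

In (b), blocks whose indices differ by $e$ use the same code. A position in
the $i$-th piece of $\omega$ and a position in the $(i+e)$-th piece are at
distance at least $(e-1)l/(2\Lambda)\ge l$ and at most $2el$. So a factor of
$\omega$ that starts at both positions has length at most $2ce/2^k$.

A common factor of $W_i$ and $W_{i+e}$ of length $m$ decodes to such a factor
of length at least $m/\Lambda-4$. By \eqref{k} and $e\ge2^k$,
$$
m\le\Lambda\Bigl(\frac{2ce}{2^k}+4\Bigr)\le\frac{(2c+4)\Lambda}{2^k}\,e
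\le\frac e{10}.
$$
Likewise, $t$ consecutive pairs of equal blocks give such a factor of length
at least $tl/(2\Lambda)$. Hence $tl\le4c\Lambda e/2^k\le e/5$.
\end{proof}

\section{Upper bound for five letters}

We first describe how the blocks are joined; this will be used for both
alphabets. Let
$$
w=W_0\,g_0\,W_1\,g_1\,W_2\dots,
$$
where each $g_i$ is a letter or the empty string and depends only on
$i\bmod P$. Extend each $W_i$ inside $w$, by at most four letters on each
side, to a segment $U_i$, in such a way that $U_i$ and $U_{i+1}$ overlap.
(The segment $U_0$ is not extended to the left.) This overlap, with one more
letter on each side, is called the \emph{mark} $M_i$. Every segment of $w$
either lies in some $U_i$ or contains a mark.

\begin{lemma}\label{glue}
Let $\kappa\ge1$, and assume the following.
\begin{itemize}
\item[1.] The marks $M_0,\dots,M_{P-1}$ are different strings of equal
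length, and none of them is a factor of any $U_j$. The mark $M_{i+P}$ is the
same string as $M_i$ and is placed in the same way at its junction.
\item[2.] If $e\ge1$ is not divisible by $2^kP$, then the common factors of
$U_i$ and $U_{i+e}$ have length at most $\kappa\max\{1,e-1\}$.
\item[3.] $s(d)\le\kappa Pd$ for all $d\ge1$ and all types that are used.
\end{itemize}
Then $w$ is $(l,(l-C)/\kappa)$-good for $C=\Lambda+18$.
\end{lemma}

\begin{proof}
By item~1, the string $M_i$ occurs in $w$ only as a mark with index congruent
to $i$ modulo $P$. If $2^kP\mid e$, then Lemma~\ref{blocks}(b) bounds the
common factors of $U_i$ and $U_{i+e}$ by $e/10+8\le e-1$. So the bound in
item~2 holds for all $e\ge1$.

Let $z$ have two occurrences at distance $p\ge l$. We must show that
$|z|\le\kappa p/(l-C)$.

Suppose first that $z$ contains no mark. Then its occurrences lie in some
$U_i$ and $U_{i+e}$, and $e\ge1$ because $|U_i|<l$. There are $e-1$ blocks
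between $W_i$ and $W_{i+e}$, so $p\ge(e-1)(l-10-\Lambda)-8$. Together with
$p\ge l$ this gives $p\ge\max\{1,e-1\}(l-C)$, and item~2 applies.

Now let the first occurrence contain exactly the marks $M_i,\dots,M_{i+t}$.
Then the second one contains the marks $M_{i+e},\dots,M_{i+t+e}$ at the
corresponding places, for some $e=Pd$ with $d\ge1$. Here $p\ge e(l-C)$, so it
is enough to show that $|z|\le\kappa e$.

If $2^k\nmid d$, apply Lemma~\ref{blocks}(a) to the ends of $W_i$ and
$W_{i+e}$, and to the beginnings of $W_{i+1}$ and $W_{i+1+e}$. By item~3, the
string $z$ extends at most $\kappa e/2-1$ letters on each side of $g_i$.
Hence $|z|\le\kappa e$.

Let $2^k\mid d$. The part of $z$ before $g_i$ is a common factor of $U_i$ and
$U_{i+e}$. The part after $g_{i+t}$ is a common factor of $U_{i+t+1}$ and
$U_{i+t+1+e}$. Between them we have $W_j=W_{j+e}$ for $i<j\le i+t$. By
Lemma~\ref{blocks}(b),
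$$
|z|\le2(e/10+8)+tl+1\le2e/5+17\le e.\qedhere
$$
\end{proof}

For each letter of $\omega$ we were free to choose between two codewords of
equal length. The first $n$ letters of $w$ contain the images of at least
$n/(\Lambda+1)-1$ whole codewords. So whenever Lemma~\ref{glue} applies, the
resulting good sequences have at least $2^{n/(\Lambda+1)-1}$ different
prefixes of length $n$.

\begin{theorem}\label{up5}
There is a constant $C$ such that for $l>C$ the $(l,l-C)$-good sequences over
five letters have at least $2^{n/C-1}$ prefixes of length $n$, for every $n$.
In particular, $R(5,l)\le1+\frac1{l-C}$.
\end{theorem}

\begin{proof}
Let $P=12$, and let $a_0a_1\dots$ be the sequence of period $12$ that starts
with
$$
0\,2\,1\,3\,0\,4\,1\,2\,0\,3\,1\,4.
$$
The block $W_i$ has type $F$ for even $i$ and type $G$ for odd $i$. The
letters $0,1$ are renamed to $a_i,a_{i+1}$, and $g_i=a_{i+2}$. Since
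$W_{i-1}$ ends with $a_i$, we can take $U_i=a_ia_{i+1}W_i$. This is a factor
of $W_i^+$.

The marks are the strings $a_ia_{i+1}a_{i+2}$. Each has three different
letters, while each $U_j$ has two. The twelve ordered pairs $a_ia_{i+1}$ are
different. So item~1 of Lemma~\ref{glue} holds, and item~3 holds with
$\kappa=1$.

We check item~2. For $e=12d$, Lemma~\ref{blocks}(a) gives the bound $e-2$.
Let $12\nmid e$, and let $z$ be a common factor of $U_i$ and $U_{i+e}$ with
$|z|\ge2$. By Lemma~\ref{count}, strings of type $F$ avoid $11$ and $000$,
and strings of type $G$ avoid $11$, $101$ and $00000$.

If $z$ is a power of one letter, this letter is $a_i=a_{i+e}$. For the
letters $0,1$ we have $e\ge4$ and $|z|\le2$. For the letters $2,3,4$ we have
$e\ge6$ and $|z|\le4$. If $z$ has two different letters, then
$a_{i+e}=a_{i+1}$ and $a_{i+e+1}=a_i$, which happens only for
$e\equiv\pm5\pmod{12}$. Then $z$ is alternating, and $|z|\le3$ because one of
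the two blocks has type $G$. In all cases $|z|\le e-1$.
\end{proof}

\section{The binary upper bound}

Over two letters all blocks use the same alphabet, so we tell them apart by
the lengths of their runs.

\begin{theorem}\label{up2}
There is a constant $C$ such that for $l>C$ the $(l,(l-C)/4)$-good binary
sequences have at least $2^{n/C-1}$ prefixes of length $n$, for every $n$.
In particular, $R(2,l)\le1+\frac4{l-C}$.
\end{theorem}

\begin{proof}
Let $P=4$. The residues $0,1,2,3$ get the types $A,B,A,B$. For the residues
$2$ and $3$ the letters $0$ and $1$ are exchanged. Put
$$
w=W_0\,W_1\,0\,W_2\,W_3\,1\;W_4\,W_5\,0\,W_6\,W_7\,1\dots
$$
Before the exchange, a block of type $A$ begins with $0$ and ends with $01$.
By Lemma~\ref{count}, a block of type $B$ begins with $0000$ and ends with
$0011$. So we can choose the segments $U_i$, and obtain the marks, as in the
following table.
$$
\begin{array}{c|c|c|l}
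i\bmod4&U_i&M_i&U_i\text{ avoids}\\
\hline
0&1001\,W_i\,000&010000&11,\ 0000,\ 10101\\
1&1\,W_i\,0&001101&010,\ 101,\ 111,\ 1001\\
2&0110\,W_i\,111&101111&00,\ 1111,\ 01010\\
3&0\,W_i\,1&110010&101,\ 010,\ 000,\ 0110
\end{array}
$$
We verify the last column for the first two rows; the other two are their
complements.

For $i=4n$ we have $U_i=10\,W_i^+\,00$. The string $W_i^+$ is a factor of a
$[1/4,2/5]$-string, so it avoids $11$, $0000$ and $10101$ by
Lemma~\ref{count}. It begins with $010$ and ends with $010$, so the added
letters create none of these factors. If $n$ is odd, then $W_i^+$ also avoids
$000$, and therefore $U_i$ avoids $10001$.

For $i=4n+1$ the segment $U_i$ is a factor of $W_i^+$. In a
$[0,1/4]$-string any two ones are separated by at least three zeros, and $h$
doubles each one. This gives the second row. If $n$ is even, the ones are
separated by at least five zeros, and so $U_i$ avoids $10001$.

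Each mark contains a string from every row of the last column. So item~1 of
Lemma~\ref{glue} holds. Item~3 holds with $\kappa=4$. It remains to check
item~2. Let $z$ be a common factor of $U_i$ and $U_{i+e}$.

Let $e=4d$ with $2^k\nmid d$. For type $B$, Lemma~\ref{blocks}(a) gives
$|z|\le16d-4$. For type $A$ we first remove two letters from each end of $z$
and get $|z|\le(16d-8)+4$. Both bounds are equal to $4(e-1)$.

Now let the two indices have different residues. Up to complementation there
are four cases.
\begin{itemize}
\item Residues $0$ and $2$. Then $z$ is alternating and avoids $10101$ and
$01010$. So $|z|\le4$.
\item Residues $1$ and $3$. Every run of $z$ has length at most $2$, and no
run can have another run on both sides. So $|z|\le4$.
\item Residues $0$ and $3$. Since $z$ avoids $11$ and $010$, it can have ones
only at its ends. It avoids $000$, so $|z|\le4$.
\item Residues $0$ and $1$. Again $z$ has ones only at its ends, and it
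avoids $0000$. So either $|z|\le4$ or $z=10001$. In the latter case the two
indices are $4n$ with $n$ even and $4n'+1$ with $n'$ odd. Then $e\ge3$, and
$|z|=5\le4(e-1)$.
\end{itemize}
Thus Lemma~\ref{glue} applies, and the remark after it gives the number of
prefixes.
\end{proof}

Theorems~\ref{low2} and~\ref{up2} together show that
$R(2,l)=1+4/l+O(1/l^2)$. Theorems~\ref{low5} and~\ref{up5} show that
$R(5,l)=1+1/l+O(1/l^2)$.

\begin{thebibliography}{11}

\bibitem{blrs}
J.~Berstel, A.~Lauve, C.~Reutenauer, F.~Saliola,
\textit{Combinatorics on Words: Christoffel Words and Repetitions in Words},
CRM Monograph Series 27, American Mathematical Society, 2009.

\bibitem{cr}
J.~Currie, N.~Rampersad, A proof of Dejean's conjecture,
\textit{Mathematics of Computation}, 80 (2011), pp.~1063--1070.

\bibitem{fov}
F.~Fiorenzi, P.~Ochem, E.~Vaslet, Bounds for the generalized repetition
threshold, \textit{Theoretical Computer Science}, 412 (2011),
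pp.~2955--2963.

\bibitem{ios}
L.~Ilie, P.~Ochem, J.~Shallit, A generalization of repetition threshold,
\textit{Theoretical Computer Science}, 345 (2005), pp.~359--369.

\bibitem{is}
L.~Ilie, J.~Shallit, A generalization of repetition threshold,
arXiv:math/0310144, 2003.

\bibitem{pansiot}
J.-J.~Pansiot, A propos d'une conjecture de F.~Dejean sur les
r\'ep\'etitions dans les mots, \textit{Discrete Applied Mathematics}, 7
(1984), pp.~297--311.

\bibitem{rao}
M.~Rao, Last cases of Dejean's conjecture, \textit{Theoretical Computer
Science}, 412 (2011), pp.~3010--3018.

\bibitem{rum}
A.~Rumyantsev, Upper bound for the generalized repetition threshold,
arXiv:1009.4454, 2010.

\bibitem{sankar}
M.~Sankar, Homotopy and the homomorphism threshold of odd cycles,
arXiv:2206.07525, 2022.

\bibitem{wrochna}
M.~Wrochna, Homomorphism reconfiguration via homotopy, arXiv:1408.2812,
2014.

\end{thebibliography}
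\end{document}
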